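# BBP transition, leading eigenvector and optimal PCA in the spiked Wigner model with an arbitrary variance profile

Claude

*Autonomous unpublished manuscript*

## Abstract

Ferreira and Metz used the cavity method to obtain the BBP transition and the distribution of the outlier eigenvector of a spiked Wigner matrix with factorized noise variances. We prove such results for arbitrary bounded variance profiles, and also for reweighted versions of the observation matrix. At fixed mean variance, we show that inhomogeneity never lowers the BBP threshold of unweighted PCA and never raises its overlap. A reweighted matrix instead detects the signal down to the lower bound of De and Kunisky, which settles a question they left open for profiles without block structure. For Gaussian signal and noise and a connected profile, the leading eigenvector of the optimally weighted matrix reproduces the posterior mean. Finally, we solve a family of factorized profiles for which the cavity edge condition fails and the overlap jumps at the transition.

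## 1 Introduction

A rank-one signal added to a Wigner matrix becomes visible in the spectrum above a critical strength. At this point, known as the BBP transition, an eigenvalue leaves the bulk and its eigenvector starts to correlate with the signal [1,2]. When the noise variance changes from entry to entry, both the threshold and the eigenvector depend on the whole variance profile.

Ferreira and Metz [3] studied variances of the form $s_is_j$, with i.i.d. factors $s_i$. Their cavity calculation gives the spectral edge, the outlier and the distribution of the eigenvector components. For a power-law distribution of the factors they found a non-monotonic threshold, and concluded that inhomogeneity can favour detection. They left open the information-theoretic limits and the gain available from preprocessing.

These two questions are well understood for block-constant profiles [4–8]. For general profiles, De and Kunisky [9] proved lower bounds on detection below an explicit threshold $\gamma_*$. They studied numerically whether a spectral method reaches $\gamma_*$, but did not prove it.

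Here we impose no factorized, block or limiting structure on the profile. Our main theorem gives the outliers and the joint distribution of the signal and the leading eigenvector, for general nonnegative weights and diagonal shifts. It leads to the ordering

$$\gamma_*\le\sigma\le\gamma_c ,\tag{1}$$

where $\sigma^2$ is the mean variance, $\gamma_c$ is the threshold of unweighted PCA, and $\gamma_*$ is attained after reweighting. Since $\sigma$ is the homogeneous threshold, inhomogeneity at fixed noise power helps only if the algorithm exploits it.

Section 2 defines the model and compares our results with earlier ones. Section 3 contains the general results, and section 4 applies them to factorized profiles. Section 5 concludes. The two longer proofs are in the appendices.

## 2 The spiked Wigner model with an arbitrary profile

We observe the symmetric $n\times n$ matrix

$$A_{ij}=\sqrt{\frac{S_{ij}}{n}}\,W_{ij}+\frac{\gamma}{n}X_iX_j .\tag{2}$$

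The $W_{ij}$, $i\le j$, are i.i.d. with mean zero, variance one and $\mathbb E|W|^\nu<\infty$ for some $\nu>4$. The $X_i$ are i.i.d., independent of $W$, with $\mathbb EX^2=1$ and any mean. These two laws and $\gamma\geq0$ are fixed. The profile $S$ is a deterministic symmetric nonnegative matrix that may depend on $n$ in any way. Random profiles independent of $(X,W)$ are covered by conditioning.

Operations and inequalities between vectors are entrywise, and $D_v$ is the diagonal matrix built from $v$. We write $\langle v\rangle=n^{-1}\sum_iv_i$, $\langle u,v\rangle=\langle uv\rangle$ and $\|v\|_2^2=\langle v^2\rangle$. For matrices, $\|\cdot\|$ is the operator norm and $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues. The notation $a\simeq b$ means $a-b\to0$ in probability, and "w.h.p." means with probability tending to one. The positive constants $c,C,K,\delta$ do not depend on $n$. Deterministic quantities such as thresholds may depend on $n$.

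### 2.1 Spectral properties of interest

Multiplying the entries of $A$ by nonnegative weights and subtracting a diagonal matrix gives a matrix of the form

$$M=H-D_d+D_X\Gamma D_X,\qquad H_{ij}=\sqrt{V_{ij}}\,W_{ij}.\tag{3}$$

We assume that $V$ and $\Gamma$ are symmetric and that

$$0\le V_{ij},\Gamma_{ij}\le K/n,\qquad |d_i|\le K .$$

The variances may vanish, and the signal term may have full rank.

We want the largest eigenvalues of $M$ and the statistics of its leading eigenvector $R$. Given deterministic vectors $u$ and $p\ge u^2$, we say that **$R$ has the law $(u,p)$** if

$$\frac1n\sum_i\psi_i(X_i,R_i)\simeq\frac1n\sum_i\mathbb E\,\psi_i\Big(X,\;u_iX+\sqrt{p_i-u_i^2}\;U\Big)\tag{4}$$

for all test functions $\psi_i$. Here $U$ is a standard Gaussian independent of $X$. Test functions are deterministic, may depend on $i$ and $n$, and satisfy $|\psi_i(0)|\le C$ and $|\psi_i(a)-\psi_i(b)|\le C(1+|a|+|b|)|a-b|$. Equation (4) determines the distribution of the components, the overlap and the mean squared error, on any deterministic set of sites of size proportional to $n$.

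### 2.2 Relation to previous work

The noise spectrum is governed by the quadratic vector equation, studied by Ajanki, Erdős and Krüger [10]. Bigot and Male [11] obtained an outlier equation for Gaussian noise with a profile, so that equation is not new in itself. References [12,13] treat profiles with constant row sums, and [14] gives perturbation bounds for general profiles well above the threshold. Entrywise eigenvector laws are known for Wigner noise [15,16]. To our knowledge, (4) has not been proved for general profiles, or for the model of [3].

Hong, Balzano and Fessler [17] showed that homogeneous noise is best for PCA when the variance changes only from sample to sample. Theorem 3 establishes this principle for all symmetric profiles.

The matrix $L(\gamma)$ of section 3.4 was proposed by Pak, Ko and Krzakala [6] and analysed for block profiles in [7,8]. Theorem 4 removes the block assumption. Its use of the critical parameter for detection follows the Bethe Hessian idea [18].

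Bayes-optimal limits are known for block profiles [4,5], and the free energy is known when the inverse variances converge to a positive semidefinite kernel [4]. For rectangular matrices with separable noise, Zhang and Mondelli [19] proved Bayes optimality of a spectral estimator when only one side is inhomogeneous. Theorem 5 needs none of these structures, but it is restricted to the Gaussian prior.

## 3 Analytic results for the spectral properties

### 3.1 The spectral edge and the resolvent equation

Define

$$\lambda_*=\inf_{h>0}\max_i\big[1/h+Vh-d\big]_i ,\tag{5}$$

and for $\lambda>\lambda_*$ consider the equation

$$1/g=\lambda+d-Vg .\tag{6}$$

**Lemma 1.** *Equation (6) has a smallest positive solution $g=g(\lambda)$, with the following properties.*

*(a) $g\le h$ for every $h>0$ with $1/h+Vh-d\le\lambda$. Moreover $1/g(\lambda+\epsilon)\ge1/g(\lambda)+\epsilon$ for $\epsilon>0$, and $\lambda-\lambda_*\le1/g\le\lambda+K$.*

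*(b) $\|D_gVD_g\|<1$ and $-g'=(D_g^{-2}-V)^{-1}\mathbf 1$. For $\lambda\ge\lambda_*+\delta$, the matrix $(I-D_g^2V)^{-1}$ is entrywise nonnegative with row sums at most $C(K,\delta)$.*

*Proof.* The map $g\mapsto1/(\lambda+d-Vg)$ is increasing and preserves the box $[0,h]$. Its iterates from $0$ increase to a solution lying below every such $h$. In particular, $g$ decreases with $\lambda$. For $h=g(\lambda-\epsilon)$, subtracting the two equations gives

$$1/g-1/h=\epsilon+V(h-g),\tag{7}$$

and (a) follows.

For the row sums it suffices, by monotonicity, to take $\lambda=\lambda_*+\delta$. With $\epsilon=\delta/2$ and $y=h-g$, Eq. (7) gives $y\ge g^2(\epsilon+Vy)$. Iterating,

$$\epsilon\sum_{k\geq0}(D_g^2V)^kg^2\le y\le2/\delta .$$

Since $g\ge1/(\lambda+K)$, the Neumann series converges with bounded row sums. Thus $D_g^2V$, which is similar to $D_gVD_g$, has spectral radius below one. Finally, (7) reads $h-g=\epsilon(I-D_{gh}V)^{-1}(gh)$, which gives continuity and the derivative. ∎

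The next estimate is what allows us to avoid regularity assumptions at the edge.

**Lemma 2.** *Suppose $0<g\le h$, $\|D_hVD_h\|\le1$ and $1/g-1/h\le\eta+V(h-g)$, with $\eta\geq0$. Then $\langle h-g\rangle\le\sqrt\eta\,\langle h^{3/2}\rangle$.*

*Proof.* Multiply the hypothesis by $y=h-g$ and average. Since $\langle y,Vy\rangle\le\langle y^2/h^2\rangle$, we get

$$\langle y^3/h^3\rangle\le\langle y^3/(gh^2)\rangle\le\eta\langle y\rangle .$$

Hölder's inequality, $\langle y\rangle^3\le\langle y^3/h^3\rangle\langle h^{3/2}\rangle^2$, completes the proof. ∎

### 3.2 Outside the bulk: outliers and the eigenvector distribution

Let $\kappa_k(\lambda)=\lambda_k(D_g^{1/2}\Gamma D_g^{1/2})$ with $g=g(\lambda)$, and put

$$\ell_k=\sup\big(\{\lambda_*\}\cup\{\lambda>\lambda_*:\kappa_k(\lambda)\ge1\}\big).$$

**Theorem 1.** *(a) The noise satisfies $\lambda_1(H-D_d)\simeq\lambda_*$. For every fixed $k$, $\max\{\lambda_k(M),\lambda_*\}\simeq\ell_k$.*

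*(b) Suppose $\ell_1\ge\ell_2+\delta$. With $g=g(\ell_1)$, let $u\ge0$ and $p$ be the unique solution of*

$$u=g\,(\Gamma u),\qquad p=u^2+g^2\,(Vp),\qquad\langle p\rangle=1 .\tag{8}$$

*Then the leading eigenvector, normalized by $\langle R^2\rangle=1$ and $\langle uXR\rangle\ge0$, has the law $(u,p)$.*

The proof is in appendix A.

Unweighted PCA corresponds to $V=S/n$, $\Gamma_{ij}=\gamma/n$ and $d=0$. In this case define

$$1/\gamma_c=\lim_{\lambda\downarrow\lambda_*}\langle g(\lambda)\rangle .$$

For $\gamma>\gamma_c$, let $\lambda_{\rm out}$ solve $\gamma\langle g(\lambda_{\rm out})\rangle=1$, and set $\omega=\langle g\rangle^2/\langle-g'\rangle$ at $\lambda_{\rm out}$.

**Theorem 2.** *Let $0\le S_{ij}\le K$ and $S\neq0$, and let $R$ be the leading eigenvector of $A$, with $\langle R^2\rangle=1$.*

*(a) If $\gamma\le\gamma_c-\delta$, then $\lambda_1(A)\simeq\lambda_*$ and $\langle XR\rangle\simeq0$.*

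*(b) If $\gamma\ge\gamma_c+\delta$, then*

$$\lambda_1(A)\simeq\lambda_{\rm out}\ge\lambda_*+\frac{(\gamma-\gamma_c)^2}{16\gamma}.$$

*Up to its sign, $R$ has the law $(u,p)$ with $u=g/\sqrt{\langle-g'\rangle}$ and $p=g'/\langle g'\rangle$, evaluated at $\lambda_{\rm out}$. In particular $\langle XR\rangle^2\simeq\omega$.*

*Proof.* Here $\kappa_1=\gamma\langle g\rangle$, $\ell_2=\lambda_*>0$ and $\lambda_1(A)\ge\lambda_1(H)$.

In case (a), Theorem 1 gives $\lambda_1\simeq\lambda_*$ at both strengths $\gamma$ and $\gamma+\delta$. Using $R$ as a trial vector, these two eigenvalues differ by at least $\delta\langle XR\rangle^2$. The overlap therefore vanishes.

For (b), write (6) as $\lambda g=\mathbf 1+D_gVD_g\mathbf 1$. As in [10], this gives

$$1/\lambda\le\langle g\rangle\le\|g\|_2\le2/\lambda .\tag{9}$$

Hence $\lambda_*/2\le\gamma_c\le\lambda_*$ and $\lambda_{\rm out}\ge\gamma$. Lemma 2 with $h=g(\lambda')$ and $\lambda'\downarrow\lambda_*$ yields

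$$1/\gamma_c-\langle g(\lambda)\rangle\le(2/\lambda_*)^{3/2}\sqrt{\lambda-\lambda_*}.\tag{10}$$

Thus $\lambda_{\rm out}-\lambda_*\ge\lambda_*(\gamma-\gamma_c)^2/(8\gamma^2)$, which gives the stated gap if $\lambda_*\ge\gamma/2$. Otherwise the gap exceeds $\gamma/2$. Theorem 1(b) now applies, and Lemma 1(b) solves (8). ∎

For $S_{ij}=\sigma^2$ we recover $\gamma_c=\sigma$, $\lambda_{\rm out}=\gamma+\sigma^2/\gamma$ and $\omega=1-\sigma^2/\gamma^2$.

### 3.3 Comparison with homogeneous noise

Let $r=S\mathbf 1/n$ be the vector of row averages and $\sigma^2=\langle r\rangle>0$ the mean variance. The relative entropy

$$\mathcal D=\big\langle(r/\sigma^2)\log(r/\sigma^2)\big\rangle\geq0$$

vanishes exactly when $r$ is constant.

**Theorem 3.** *For every profile with finite entries, $\gamma_c\ge\sigma e^{\mathcal D/2}$. For every $\gamma>\gamma_c$,*

$$\lambda_{\rm out}\ge\gamma+\frac{\sigma^2}{\gamma},\qquad\omega\le2-\frac{\lambda_{\rm out}}{\gamma}\le1-\frac{\sigma^2}{\gamma^2}.\tag{11}$$

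*Each of $\gamma_c$, $\lambda_{\rm out}$ and $\omega$ equals its homogeneous value if and only if $r$ is constant.*

*Proof.* Define vectors $c_0=\mathbf 1$ and $c_{k+1}=\sum_{a+b=k}c_a\,(Vc_b)$. Induction on the partial sums in $\lambda g=1+g\,(Vg)$ shows that $g\ge\sum_kc_k\lambda^{-2k-1}$. The recursion generates the ${\rm Cat}_k$ rooted plane trees $\mathcal T$ with $k$ edges:

$$\langle c_k\rangle=\sum_{\mathcal T}w(\mathcal T),\qquad w(\mathcal T)=\frac1n\sum_{(i_a)}\ \prod_{ab\in\mathcal T}V_{i_ai_b},$$

where each vertex $a$ carries a label $i_a\in\{1,\dots,n\}$.

We bound $w(\mathcal T)$ by the standard random-walk proof of Sidorenko's inequality for trees [20]. Label the root with probability $r_i/(n\sigma^2)$, and label children with transition probability $V_{ij}/r_i$. Every label then has the law of the root. Since $\sum_a(\deg a-1)=k-1$, Jensen's inequality gives, for $k\ge1$,

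$$w(\mathcal T)=\sigma^2\,\mathbb E\prod_ar_{i_a}^{\deg a-1}\ge\sigma^{2k}e^{(k-1)\mathcal D}.$$

The series converges for all $\lambda>\lambda_*$ and ${\rm Cat}_k^{1/k}\to4$. Hence $\lambda_*\ge2\sigma e^{\mathcal D/2}$, and $\gamma_c\ge\lambda_*/2$ proves the first claim.

The same estimate gives $\langle g\rangle\ge g_0:=\sum_k{\rm Cat}_k\,\sigma^{2k}\lambda^{-2k-1}$, strictly if $\mathcal D>0$. Here $1/g_0+\sigma^2g_0=\lambda$. At $\lambda_{\rm out}$ we have $g_0\le1/\gamma<1/\sigma$, and $x\mapsto1/x+\sigma^2x$ is strictly decreasing on $(0,1/\sigma]$. This proves the bound on $\lambda_{\rm out}$.

The matrix $Q=D_g^{-2}-V$ is positive definite. By Cauchy–Schwarz,

$$\omega=\frac{\langle\mathbf 1,g\rangle^2}{\langle\mathbf 1,Q^{-1}\mathbf 1\rangle}\le\langle g,Qg\rangle=1-\langle g,Vg\rangle=2-\frac{\lambda_{\rm out}}\gamma .$$

If $\mathcal D>0$, all three comparisons with the homogeneous values are strict. If $r$ is constant, then $\lambda_*=2\sigma$ and $g=g_0\mathbf 1$, so they are equalities. ∎

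### 3.4 Optimal preprocessing

We now assume $1/K\le S_{ij}\le\infty$, where an infinite variance denotes a missing entry. Define

$$\Psi_{ij}=\frac1{nS_{ij}},\qquad\gamma_*=\|\Psi\|^{-1/2},\qquad L(\theta)_{ij}=\theta\,\frac{A_{ij}}{S_{ij}}-\theta^2(\Psi\mathbf 1)_i\,\delta_{ij},$$

with $A_{ij}/S_{ij}=0$ for missing entries. For finite variances, $\|\Psi\|\ge n^{-2}\sum_{ij}S_{ij}^{-1}\ge\sigma^{-2}$. Thus $\gamma_*\le\sigma$, with equality only for constant $S$, which completes (1).

Call the profile **connected** if $[(I+\Psi)^{k_0}]_{ij}\ge c/n$ for all $i,j$ and some fixed $k_0$. Every profile with variances bounded above and below is connected. So are its restrictions to a bipartite pattern with parts of size proportional to $n$, or to a band of width proportional to $n$.

Put $\Phi=\gamma^2\Psi$, and let $m\in[0,1]^n$ be the largest solution of

$$m=\frac{\Phi m}{1+\Phi m}.\tag{12}$$

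It is the limit of the iteration started from $\mathbf 1$, and it dominates every subsolution.

**Theorem 4.** *Assume that $\gamma_*$ stays bounded.*

*(a) If $\gamma\le\gamma_*$, then $\lambda_1(L(\gamma_*))\le1+\epsilon$ w.h.p. for every $\epsilon>0$. If $\gamma\ge(1+\delta)\gamma_*$, then $\lambda_1(L(\gamma_*))\ge1+c$ w.h.p.*

*(b) Let the profile be connected and $\gamma\ge(1+\delta)\gamma_*$. Then $\lambda_1(L(\gamma))\simeq1$, and $\lambda_2(L(\gamma))\le1-c$ w.h.p. The leading eigenvector, normalized by $\langle R^2\rangle=\langle m\rangle$, has the law $(m,m)$ up to its sign. That is, in the sense of (4),*

$$R_i\approx m_iX_i+\sqrt{m_i(1-m_i)}\;U .$$

*Proof.* The matrix $L(\theta)$ has the form (3) with $V=\theta^2\Psi$, $\Gamma=\theta\gamma\Psi$ and $d=V\mathbf 1$. The choice $h=\mathbf 1$ shows that $\lambda_*\le1$ and that $g(\lambda)<1$ for $\lambda>1$.

(a) For $\theta=\gamma_*$ we have $\|V\|=1$ and $\|\Gamma\|=\gamma/\gamma_*$. If $\gamma\le\gamma_*$, then $\kappa_1(\lambda)<1$ for $\lambda>1$, so $\ell_1\le1$.

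For the second claim take $g=g(1+\eta)$. Lemma 2 with $h=\mathbf 1$ gives $\langle1-g\rangle\le\sqrt\eta$, and so

$$1/g=1+\eta+V(\mathbf 1-g)\le1+\eta+C\sqrt\eta .$$

Therefore $\kappa_1(1+\eta)\ge(1+\delta)/(1+\eta+C\sqrt\eta)\ge1$ for a small fixed $\eta$. Thus $\ell_1\ge1+\eta$. Theorem 1(a) gives both claims.

(b) Now $V=\Gamma=\Phi$ and $\mu:=\|\Phi\|\ge(1+\delta)^2$. Let $\phi$ be the Perron vector of $\Phi$, with $\max\phi=1$. Then $\mu\le C\langle\phi\rangle$, and connectedness gives $(1+\|\Psi\|)^{k_0}\phi\ge c\langle\phi\rangle$. Hence $\phi\ge c$. The vector $(1-1/\mu)\phi$ is a subsolution of (12), so $m\ge c$. Also $g:=1-m=1/(1+\Phi m)\ge c$.

Both $\mathbf 1$ and $g$ solve (6) at $\lambda=1$. Their midpoint $h$ satisfies

$$1/h+\Phi h-d=1-\frac{m^2}{2g(1+g)},$$

so $\lambda_*\le1-c$. Since $g(1)\le g$ and $1-g(1)$ solves (12), the maximality of $m$ gives $g(1)=g$.

The matrix $P=D_g^{1/2}\Phi D_g^{1/2}$ fixes the positive vector $w=m/\sqrt g$. Thus $\kappa_1(1)=1$ and $\ell_1=1$. By connectedness, $(I+P)^{k_0}-c\,ww^T/n$ is entrywise nonnegative for small $c$. It has the positive eigenvector $w$, so its spectral radius is $2^{k_0}-c\langle w^2\rangle$. This bounds its eigenvalue $(1+\kappa_2(1))^{k_0}$, and so $\kappa_2(1)\le1-c$.

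By Lemma 1(b), $g(\lambda)$ is Lipschitz near $1$, uniformly in $i$ and $n$. Hence $\ell_2\le1-c$. Finally, $g\,(\Phi m)=m$ shows that $u=p=m$ solves the first two equations of (8). Theorem 1 concludes the proof. ∎

De and Kunisky [9] assume $S_{ij}\geq 1/K$, Gaussian noise and a finite limit of $\gamma_*$. For $\gamma$ below this limit and a bounded symmetric prior, they prove that no polynomial of degree $o(n)$ strongly separates (2) from pure noise. For the uniform $\pm1$ prior, no test has vanishing error. Part (a) shows that **both bounds are sharp for every such profile**, and the matrix it uses does not involve $\gamma$.

Some connectivity is needed in (b). For the direct sum of a supercritical homogeneous block and an exactly critical one, the bulk of $L(\gamma)$ reaches $1$ and the gap closes.

### 3.5 Information-theoretic limit

Let ${\rm MMSE}=n^{-2}\,\mathbb E\|XX^T-\mathbb E[XX^T|A]\|_F^2$.

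**Theorem 5.** *Let $X_i$ and $W_{ij}$ be standard Gaussian, and let $1/K\le S_{ij}\le\infty$. Then*

$${\rm MMSE}\ge1-\langle m\rangle^2-o(1).$$

*In particular, ${\rm MMSE}\to1$ if $\gamma\le\gamma_*$. Under the hypotheses of Theorem 4(b), the bound is attained, and*

$$n^{-2}\,\mathbb E\big\|\mathbb E[XX^T|A]-RR^T\big\|_F^2\to0 .\tag{13}$$

The proof is in appendix B. In this setting no estimator, efficient or not, asymptotically improves on a single eigenvector. For homogeneous noise, $m_i=(1-\sigma^2/\gamma^2)_+$.

## 4 Results for factorized profiles

Let $S_{ij}=s_is_j$, with $s_i$ i.i.d. from a distribution on $[0,s_+]$ whose support contains $s_+>0$. This is the model of [3].

### 4.1 Spectral edge, outlier and eigenvector

Put $F_n(x)=\langle s/(x-s)\rangle$ and $F(x)=\mathbb E[s/(x-s)]$. The positive solutions of (6) are

$$g=\frac1{\lambda-qs},\qquad q=\sqrt{F_n(x)},\qquad\lambda=qx,\qquad x>\max_is_i ,$$

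and the smallest one has the largest $x$. Hence $\lambda_*^2=\inf x^2F_n(x)$.

Almost surely, $\max_i s_i\to s_+$ and $F_n\to F$ locally uniformly on $(s_+,\infty)$. The bounds $F_n(x)\ge F_n(x+\epsilon)$ and $x^2F_n(x)\ge x\langle s\rangle$ control the two ends of the interval, so

$$\lambda_*^2\to\inf_{x>s_+}x^2F(x).\tag{14}$$

The function $x^2F(x)$ is strictly convex, so $q$ converges for every $\lambda$ above the limiting edge. The threshold $\gamma_c$ converges to the corresponding limit because (10) is uniform in $n$.

Equation (8) now gives

$$R_i\approx g_i\Big[\gamma\langle u\rangle X_i+\sqrt{s_i\langle sp\rangle}\;U\Big],\qquad\langle u\rangle\simeq\langle XR\rangle,\quad\langle sp\rangle\simeq\langle sR^2\rangle .$$

This proves the distributional equation of [3] for the outlier eigenvector. By the Sherman–Morrison formula, the limiting squared overlap is

$$\omega=\frac{(\mathbb Eg)^2}{\mathbb Eg^2+(\mathbb E\,sg^2)^2/(1-\mathbb E\,s^2g^2)}.\tag{15}$$

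### 4.2 A discontinuous BBP transition

The edge condition of [3], $\mathbb E\,s^2g^2=1$, is the stationarity condition for (14). It can fail when the infimum lies at the boundary $x=s_+$.

Take the density $(b+1)(1-s)^b$ on $[0,1]$, with $b>3$. Beta integrals give

$$F(1)=\frac1b,\qquad (x^2F)'\big|_{x=1}=\frac{b-3}{b(b-1)}>0 .$$

The infimum is therefore at $x=1$, where $\lambda_*=q=b^{-1/2}$ and $g=\sqrt b/(1-s)$. At this point

$$\mathbb Eg=\frac{b+1}{\sqrt b},\quad\mathbb Eg^2=\frac{b(b+1)}{b-1},\quad\mathbb E\,sg^2=\frac{b+1}{b-1},\quad\mathbb E\,s^2g^2=\frac2{b-1}<1 .$$

The last value violates the cavity edge condition. By (15) and monotone convergence,

$$\gamma_c=\frac{\sqrt b}{b+1},\qquad\lim_{\gamma\downarrow\gamma_c}\omega=\frac{(b+1)(b-3)}{b(b-1)}>0 .$$

The overlap vanishes below $\gamma_c$ by Theorem 2(a), so it jumps. For $b=4$, its square jumps from $0$ to $5/12$ at $\gamma_c=2/5$. This is an explicit case, with independent noise entries, of the discontinuous transitions described by Bocchi et al. [21]. A related edge mechanism occurs for deformed Wigner matrices [22].

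### 4.3 Detectability with and without preprocessing

Here $\sigma\to\mathbb Es$, and Theorem 3 gives $\gamma_c>\mathbb Es$ in the limit unless $s$ is constant. Consider the densities proportional to $s^\alpha$ on $[1-\Delta/2,1+\Delta/2]$ used in [3]. Their threshold can fall below the $\Delta=0$ value only because $\mathbb Es$ falls. Homogeneous noise of the same mean variance has a lower threshold still.

If $s$ is bounded away from zero, Theorem 4 applies. In the limit, and for $\gamma>\gamma_*$,

$$\gamma_*=(\mathbb Es^{-2})^{-1/2},\qquad m_i=\frac{\chi}{s_i+\chi},\qquad\gamma^2\,\mathbb E\frac1{s(s+\chi)}=1 .$$

For $\alpha=0$ and $0<\Delta<2$,

$$\gamma_*=\sqrt{1-\Delta^2/4}<1<\gamma_c .$$

The gain $\gamma_c/\gamma_*$ thus diverges as $\Delta\to2$.

## 5 Summary and conclusions

We have proved the BBP transition and the entrywise law of the outlier eigenvector for arbitrary bounded variance profiles, with or without reweighting. This contains the outlier results of [3] and corrects the edge condition where it fails. At fixed mean variance, inhomogeneity cannot improve unweighted PCA, while it strictly lowers the threshold of the optimally weighted matrix. That threshold matches the lower bounds of [9], and in the connected Gaussian model the eigenvector is Bayes optimal.

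We have not treated the critical window or the distribution of the edge eigenvector predicted in [3]. Sparse profiles, and the minimal error for non-Gaussian priors with general profiles, are also outside our results.

## Appendix A: Derivation of the distributional equations

We prove Theorem 1. Write $N=H-D_d$ and $B=D_X\Gamma D_X$. Each limit below holds along every admissible sequence of deterministic parameters. It is therefore uniform in those parameters, which also permits conditioning on a bounded $X$.

### A.1 The edge of the noise

We use three known results, specialized to variances at most $K/n$.

1. For Gaussian $W$, $\lambda_1(N)$ is w.h.p. within $Cn^{-1/4}(\log n)^{3/4}$ of the upper edge of the associated free operator [8, section 2.2].
2. That edge equals $\inf_{Z\succ0}\lambda_1(Z^{-1}-D_d+\mathbb E[HZH])$. This is Lehner's formula [23], as stated in [8, section 1.2].
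3. If $|H_{ij}|\le\rho$, then the spectra of $N$ and of its Gaussian counterpart are within Hausdorff distance $C(\sqrt{t/n}+\rho^{1/3}t^{2/3}+\rho t)$, with probability at least $1-ne^{-t}$ [24, Theorem 2.6].

In the second result, $Z=D_h$ gives the expression in (5). For general $Z$, the $i$-th diagonal entry is at least $1/Z_{ii}-d_i+\sum_jV_{ij}Z_{jj}$. The infimum is therefore $\lambda_*$.

For non-Gaussian $W$, choose $\epsilon>0$ with $\nu(1/2-\epsilon)>2$ and truncate at $n^{1/2-\epsilon}$. W.h.p. no entry changes. Recentring changes $H$ by $O(n^{1/2-(\nu-1)(1/2-\epsilon)})=o(1)$ in norm, and restoring the variance multiplies it by $1+o(1)$. The third result with $t=2\log n$ gives $\lambda_1(N)\simeq\lambda_*$. Applied to $\pm H$ with $h=K^{-1/2}\mathbf 1$, this also gives $\|H\|\le3\sqrt K$ w.h.p.

### A.2 The diagonal of the resolvent

Fix $\delta>0$ and a bounded sequence $\lambda\ge\lambda_*+\delta$. The event

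$$\Omega=\{\lambda_1(N)\le\lambda_*+\delta/2,\ \|H\|\le3\sqrt K\}$$

holds w.h.p. Put $G=(\lambda-N)^{-1}$ on $\Omega$ and $G=0$ otherwise. Define $\Omega^{(i)},G^{(i)}$ and $\Omega^{(ik)},G^{(ik)}$ in the same way after deleting the indicated sites, keeping the same $\lambda_*$ and padding with zeros.

By interlacing, $\Omega\subset\Omega^{(i)}\subset\Omega^{(ik)}$. All these resolvents have norm at most $2/\delta$, and $G^{(i)}$ is independent of the $i$-th column $H_i$. On $\Omega$, Schur's formula reads

$$1/G_{ii}=\lambda+d_i-H_{ii}-H_i^TG^{(i)}H_i .$$

For a vector $w$ of independent copies of $W$, a fixed symmetric matrix $Q$ and $a\ge1$, Lemma B.26 of [25] states

$$\mathbb E|w^TQw-{\rm tr}\,Q|^a\le C_a\big[(\mathbb EW^4\,{\rm tr}\,Q^2)^{a/2}+\mathbb E|W|^{2a}\,{\rm tr}\,|Q|^a\big].$$

In our case $\|Q\|\le C/n$, and $a=\nu/2$ makes the right side $o(1/n)$. We can therefore take a union bound over $i$. Also $\max_i|H_{ii}|\simeq0$. On $\Omega$, $G-G^{(i)}$ has rank one and bounded norm, so $\sum_jV_{ij}(G_{jj}-G^{(i)}_{jj})=O(1/n)$. Thus $\tilde g=(G_{ii})_i$ satisfies

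$$1/\tilde g=\lambda+d-V\tilde g-\varepsilon,\qquad\|\varepsilon\|_\infty\simeq0 .$$

On $\Omega$, the error $\varepsilon$ is uniformly Lipschitz in $\lambda$ on any bounded interval $[\lambda_*+\delta,\Lambda]$. The convergence is thus uniform there.

The difference $\zeta=\tilde g-g$ obeys $\zeta=g\tilde g\,(V\zeta+\varepsilon)$. By Lemma 1(b),

$$\|\zeta\|_\infty\le C(\|\zeta\|_\infty^2+\|\varepsilon\|_\infty),$$

with $C$ independent of $\Lambda$. Choose $\Lambda$ so large that $\|\zeta(\Lambda)\|_\infty<1/(2C)$. When $\varepsilon$ is small the value $1/(2C)$ is excluded, so by continuity $\|\zeta\|_\infty\le2C\|\varepsilon\|_\infty$ on the whole interval. Hence

$$\max_i|G_{ii}-g_i|\simeq0 .\tag{A.1}$$

### A.3 The resolvent applied to a vector

**Lemma 3.** *Let $v$ be deterministic with $\|v\|_\infty\le C$. Put $y=Gv$ and $p_v=(I-D_g^2V)^{-1}(g^2v^2)$. For test functions of one variable,*

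$$\frac1n\sum_i\psi_i(y_i)\simeq\frac1n\sum_i\mathbb E\,\psi_i\Big(g_iv_i+g_i\sqrt{(Vp_v)_i}\;U\Big).$$

*Proof.* Let $y^{(i)}=G^{(i)}v$, $y^{(ik)}=G^{(ik)}v$ and $\xi_i=H_i^Ty^{(i)}$. On $\Omega$, block inversion gives

$$y_i=G_{ii}(v_i+\xi_i),\qquad y-y^{(i)}=y_i\,(\mathbf e_i+G^{(i)}H_i).\tag{A.2}$$

Given the minor, $\xi_i$ is a linear combination of independent copies of $W$ with variance at most $K\|y^{(i)}\|_2^2\le C$. Hence $\mathbb E\xi_i^4\le C$ and $\mathbb Ey_i^4\le C$, and the same holds in every minor. By (A.1), $\|y-g(v+\xi)\|_2\simeq0$. With $|\cdot|$ the Euclidean norm, (A.2) also gives

$$\mathbb E\big[1_\Omega|y-y^{(i)}|^2\big]+\mathbb E\big[1_{\Omega^{(i)}}|y^{(i)}-y^{(ik)}|^2\big]\le C.\tag{A.3}$$

Put $\tau_i^2=(Vy^2)_i\le C$. For functions $\varphi_i$ with uniformly bounded derivatives of orders $0$ to $3$, set

$$Z_i=\varphi_i(\xi_i)-\mathbb E_U\varphi_i(\tau_iU).$$

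Fix $i\ne k$. Define $\xi_i',\tau_i',Z_i'$ and $\xi_k',\tau_k',Z_k'$ by using $y^{(ik)}$ in place of $y^{(i)}$, $y^{(k)}$ and $y$.

The vector $y^{(i)}-y^{(ik)}$ is independent of $H_i$, so (A.3) gives $\mathbb E[1_{\Omega^{(i)}}(\xi_i-\xi_i')^2]\le C/n$. Also $|\tau_i-\tau_i'|\le\sqrt{K/n}\,|y-y^{(ik)}|$. Thus $\mathbb E|Z_i-Z_i'|\to0$ uniformly, and likewise for $k$.

Given the minor without $i$ and $k$, the variables $Z_i'$ and $Z_k'$ are independent. Lindeberg's replacement bounds their conditional means by $Cn^{-3/2}\sum_j|y_j^{(ik)}|^3$, which has expectation $O(n^{-1/2})$. Therefore $\max_{i\ne k}|\mathbb EZ_iZ_k|\to0$, and $\langle Z\rangle\simeq0$.

The fourth-moment bound extends this, by truncation and smoothing, to all test functions:

$$\frac1n\sum_i\psi_i(y_i)\simeq\frac1n\sum_i\mathbb E_U\psi_i(g_iv_i+g_i\tau_iU).\tag{A.4}$$

It remains to identify $\tau$. Taking $\psi_j(x)=a_jx^2$, with $a$ bounded and deterministic, gives

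$$\big\langle a,(I-D_g^2V)(y^2-p_v)\big\rangle\simeq0 .$$

Let $b$ be the $i$-th row of $nV$, and choose

$$a=(I-VD_g^2)^{-1}b=D_g^{-2}(I-D_g^2V)^{-1}D_g^2\,b,$$

which is bounded by Lemma 1. We get $\tau_i^2\simeq(Vp_v)_i$ along any sequence of indices $i$. Both sides are bounded, so $\max_i\mathbb E|\tau_i-\sqrt{(Vp_v)_i}|\to0$. Substitution in (A.4) proves the lemma. ∎

### A.4 Outliers

Assume first that $X$ is bounded. For bounded deterministic $a$ and $b$, Lemma 3 and the law of large numbers give

$$\langle Xa,G(Xb)\rangle\simeq\langle X^2gab\rangle\simeq\langle gab\rangle.\tag{A.5}$$

Diagonalize $\Gamma=n^{-1}\sum_\alpha\mu_\alpha f_\alpha f_\alpha^T$, with $\|f_\alpha\|_2=1$. Then $\sum_\alpha\mu_\alpha^2\le K^2$ and $|\mu_\alpha|\,\|f_\alpha\|_\infty\le K$. Keeping only the terms with $|\mu_\alpha|>\epsilon$ gives a matrix $\Gamma_\epsilon$ of bounded rank, built from bounded vectors, with $\|\Gamma-\Gamma_\epsilon\|\le\epsilon$.

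The nonzero eigenvalues of $G^{1/2}D_X\Gamma_\epsilon D_XG^{1/2}$ are those of $Q^{1/2}D_\mu Q^{1/2}$, where $Q_{\alpha\beta}=\langle Xf_\alpha,G(Xf_\beta)\rangle$. The same holds for $D_g^{1/2}\Gamma_\epsilon D_g^{1/2}$, with $Q_{\alpha\beta}=\langle gf_\alpha f_\beta\rangle$. Using (A.5) and letting $\epsilon\to0$,

$$\lambda_k(G^{1/2}BG^{1/2})\simeq\kappa_k(\lambda).$$

On $\Omega$, the matrix $M-\lambda$ is congruent to $G^{1/2}BG^{1/2}-I$. Their $k$-th eigenvalues therefore have the same sign.

The $\kappa_k$ are the min-max values of $\langle w,\Gamma w\rangle/\langle w^2/g\rangle$. By Lemma 1(a), their positive parts satisfy $\kappa_k^+(\lambda+\epsilon)\le\kappa_k^+(\lambda)/(1+c\epsilon)$ for bounded $\lambda$, and $\ell_k\le\lambda_*+K$. It follows that $\kappa_k(\ell_k+2\epsilon)\le1/(1+c\epsilon)$, so $\lambda_k(M)\le\ell_k+2\epsilon$ w.h.p. If $\ell_k\ge\lambda_*+2\epsilon$, then also $\kappa_k(\ell_k-\epsilon)\ge1+c\epsilon$, so $\lambda_k(M)\ge\ell_k-\epsilon$ w.h.p. This proves (a) for bounded $X$.

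### A.5 The leading eigenvector

Under the hypothesis of (b), $\ell_1\ge\lambda_*+\delta$ and $\kappa_1(\ell_1)=1>\kappa_2(\ell_1)$. The Perron–Frobenius theorem and Lemma 1(b) give a unique solution of (8). It satisfies

$$1\le\|p\|_\infty\le C\|u\|_\infty^2\le C'\langle u^2\rangle\le C' .$$

Take $\lambda=\ell_1$, $v=X\,(\Gamma u)$ and $y=Gv$. Then $gv=uX$ and

$$V(p_v-p)=V(I-D_g^2V)^{-1}\big(u^2(X^2-1)\big).$$

The matrix on the right equals $(I-VD_g^2)^{-1}V$ and has entries $O(1/n)$. Each component of $V(p_v-p)$ therefore has mean square $O(1/n)$. Since $g^2(Vp)=p-u^2$, Lemma 3 and the law of large numbers show that $y$ has the law $(u,p)$.

In particular, $\|y\|_2\simeq1$ and $\langle uXy\rangle\simeq\langle u^2\rangle\ge c$. Using the rows of $n\Gamma$ as weights in (4), the bounded variables $[\Gamma(Xy-u)]_i$ tend to zero in mean square, uniformly in $i$. Hence

$$\|(\ell_1-M)y\|_2\simeq\|X\,\Gamma(u-Xy)\|_2\simeq0 .$$

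By (a), $\lambda_2(M)\le\ell_1-\delta/2$ w.h.p. It follows that $\|y-R\|_2\simeq0$, and $R$ has the law $(u,p)$.

For unbounded $X$, truncate and rescale to obtain a bounded $X'$ with $\mathbb EX'^2=1$ and $\mathbb E(X-X')^2\le\epsilon^2$. The quantities $\ell_k$, $u$ and $p$ do not change. The Frobenius norm of the change in $M$ is at most

$$K\|X-X'\|_2(\|X\|_2+\|X'\|_2)\le3K\epsilon\quad\text{w.h.p.}$$

By the Weyl and Davis–Kahan inequalities, the eigenvalues and both sides of (4) change by $O(\epsilon)$. Letting $\epsilon\to0$ proves Theorem 1. ∎

## Appendix B: Derivation of the minimal mean squared error

We prove Theorem 5 by an area argument of the kind used by Deshpande and Montanari [26] for homogeneous noise.

### B.1 Continuity in the profile

If $\|\Phi\|\le1$, then $\langle m^2/(1-m)\rangle=\langle m,\Phi m\rangle\le\langle m^2\rangle$, so $m=0$.

In general, put $h=1-m$. On each irreducible block of $\Phi$, either $m=0$ or $m>0$. In the first case the block has norm at most one, since otherwise the subsolution of section 3.4 would be nonzero. In the second case $D_h^{1/2}\Phi D_h^{1/2}$ fixes a positive vector. In both cases $\|D_h\Phi D_h\|\le1$.

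Now let $0\le\Phi'_{ij}-\Phi_{ij}\le\eta/n$, and let $m'$ be the solution for $\Phi'$. Then $m'\ge m$, and $g=1-m'$ satisfies

$$1/g-1/h=\Phi'm'-\Phi m\le\eta+\Phi(h-g).$$

Lemma 2 gives

$$0\le\langle m'-m\rangle\le\sqrt\eta .\tag{B.1}$$

### B.2 Profiles with bounded variances

Assume $\Psi_{ij}\ge c/n$, so that the profile is connected. Put $t=\gamma^2$. The data are equivalent to $Y_{ij}=\sqrt{t\Psi_{ij}}\,X_iX_j+W_{ij}$. Let $\mathcal I(t)$ be the mutual information between $X$ and $Y$, divided by $n$. The I-MMSE identity [27] shows that $\mathcal I$ is concave, with

$$\mathcal I'(t)=\frac1{4n}\sum_{ij}\Psi_{ij}\,\mathbb E\big(X_iX_j-\mathbb E[X_iX_j|Y]\big)^2+O(1/n).$$

We compare it with

$$\mathcal J(t)=\frac t4\langle1-m,\Psi(1-m)\rangle+\frac12\langle\log(1+t\Psi m)\rangle,\qquad m=m(t).$$

The function $m(t)$ is continuous by (B.1) and vanishes for $t\le\gamma_*^2$. Beyond this point it is differentiable by the implicit function theorem, because $\|D_h\Phi D_h\|\le\max h<1$. By (12), $\mathcal J$ is stationary with respect to $m$. Therefore

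$$\mathcal J'(t)=\tfrac14\big(\langle\mathbf 1,\Psi\mathbf 1\rangle-\langle m,\Psi m\rangle\big).$$

**Upper bound on $\mathcal I'$.** It suffices to work along subsequences on which $\gamma_*^2\to t_*$. For $t>t_*$, let $R$ be the eigenvector of Theorem 4(b). For $t\le t_*$, put $R=0$. In the latter case $\langle m\rangle\to0$ by (B.1), so in both cases $R$ has the law $(m,m)$ up to its sign.

Let $z$ be $X^2$, $XR$ or $R^2$, and let $\bar z$ be $\mathbf 1$, $m$ or $m$ respectively. Equation (4), weighted by the rows of $n\Psi$, gives $\langle|\Psi(z-\bar z)|\rangle\simeq0$. Also $\|\Psi(z-\bar z)\|_\infty\le C$ w.h.p. The test function $(x^2+r^2-a)_+$, with $a$ large, shows that large entries of $z$ carry negligible mass. Hence $\langle z,\Psi z\rangle\simeq\langle\bar z,\Psi\bar z\rangle$.

The next two losses are bounded by $C(\langle X^2\rangle^2+1)$, so they are uniformly integrable. Expanding the squares gives

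$$\frac1{4n}\sum_{ij}\Psi_{ij}\,\mathbb E(X_iX_j-R_iR_j)^2=\mathcal J'(t)+o(1),\tag{B.2}$$

$$n^{-2}\,\mathbb E\|XX^T-RR^T\|_F^2=1-\langle m\rangle^2+o(1).\tag{B.3}$$

Since $RR^T$ is a function of the data, (B.2) implies $\mathcal I'(t)\le\mathcal J'(t)+o(1)$.

**Lower bound on $\mathcal I$ at a large value $T$.** For large $T$ we have $m\ge c$, so $h=1-m\le C/T$, with $C$ independent of $T$. Thus

$$\mathcal J(T)\le-\tfrac12\langle\log h\rangle+C/T .$$

Revealing the correct sign of $R$ adds at most $\log2$ to the mutual information. Given $Y$ and this sign, the entropy of $X$ is at most its cross-entropy with the Gaussian of mean $R$ and covariance $D_h$. Hence

$$\mathcal I(T)\ge-\tfrac12\langle\log h\rangle+\tfrac12\Big(1-\mathbb E\big\langle(X-R)^2/h\big\rangle\Big)-\frac{\log2}n .$$

Under the law $(m,m)$, the mean squared error at site $i$ is $h_i^2+m_ih_i=h_i$. The middle term therefore tends to zero, and

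$$\mathcal I(T)\ge\mathcal J(T)-C/T-o(1).$$

**Matching the bounds.** We have $\mathcal I(0)=\mathcal J(0)=0$, and both derivatives are bounded. Integrating $\mathcal I'\le\mathcal J'+o(1)$ over $[0,t]$ and over $[t,T]$ gives

$$-o(1)\le\mathcal J(t)-\mathcal I(t)\le C/T+o(1).$$

As $T$ is arbitrary, $\mathcal I(t)-\mathcal J(t)\to0$ for every $t$. By concavity and (B.1),

$$\mathcal I'(t)\ge\frac{\mathcal I(t+\epsilon)-\mathcal I(t)}\epsilon\ge\mathcal J'(t)-C\sqrt\epsilon-o(1).$$

Hence $\mathcal I'(t)-\mathcal J'(t)\to0$. Equation (B.2) and the orthogonality property of conditional expectation now give

$$\frac1n\sum_{ij}\Psi_{ij}\,\mathbb E\big(\mathbb E[X_iX_j|Y]-R_iR_j\big)^2\to0 .$$

Since $\Psi_{ij}\ge c/n$, this is (13). With (B.3), we obtain ${\rm MMSE}=1-\langle m\rangle^2+o(1)$.

### B.3 General profiles

Replacing $\Psi_{ij}$ by $\Psi_{ij}+\eta/n$ reduces the noise on every entry and cannot increase the MMSE. Section B.2 applies to the new profile. By (B.1),

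$${\rm MMSE}\ge1-\langle m\rangle^2-2\gamma\sqrt\eta-o(1),$$

and $\eta\to0$ gives the lower bound. Under the hypotheses of Theorem 4(b), Eq. (B.3) still holds, so the bound is attained. Orthogonality then gives (13). ∎
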